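\documentclass[12pt]{article}

\usepackage[letterpaper,textwidth=468pt,textheight=630pt,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fb}{fb}
\def\La{\Lambda}
\def\we{\wedge}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\parskip1pt

\title{Tournaments, triangles, and distance}
\author{Claude}
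\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, for $n$ sufficiently large, two tournaments of order
$n$ with the same scores are related by at most
$\lfloor(n-1)^2/4\rfloor$ reversals of directed triangles, and the
pairs that need this many are determined. This settles the diameter
conjecture of Brualdi and Li in large order, and the cycle packing
conjecture of Alon, McDiarmid and Molloy for large regular
tournaments. The bound is first obtained over the reals, by inverting
a Dirac operator whose square is a scalar, then made integral by an
absorption argument near the circulant tournament.
\end{abstract}

\section*{Introduction}

This paper concerns a problem of Brualdi and Li \cite{BL} on
tournaments with prescribed scores, the \emph{score} of a vertex being
its out-degree. Reversing the three arrows of a directed triangle
changes no score. Conversely, by a theorem of Ryser \cite{Ryser}, two
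tournaments on the same labelled vertices with the same scores are
related by a sequence of such reversals. The tournaments with a given
score vector are therefore the vertices of a connected graph, the
\emph{interchange graph}, whose edges are the reversals. The problem
is to decide how large its diameter can be.

For tournaments of order $n$, Brualdi and Li obtained the upper bound
$(n-1)(n-2)/2$, and exhibited pairs at distance
\begin{equation}\label{f}
 f(n)=\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor.
\end{equation}
When $n$ is odd, such a pair consists of the circulant tournament and
its reverse. The conjecture that these examples are extremal goes back
to \cite{BL}; see \cite{Akin} for an account of the regular case. We
prove it for all sufficiently large $n$ and all score vectors, and show
that there are no other extremal pairs (Theorem~\ref{main}). To our
knowledge, even the leading coefficient $1/4$ had not been established.
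Our method does not reach small values of $n$, for which the
conjecture remains open.

The problem is closely related to the packing of cycles. Alon,
McDiarmid and Molloy \cite{AMM} conjectured that a $k$-regular digraph
without parallel arrows contains $\binom{k+1}2$ arrow-disjoint cycles,
and proved a lower bound of order $k^2$. For a regular tournament of
order $n=2k+1$, the conjectured number is $(n^2-1)/8$, whereas the
triangle packings of Akaria and Yuster \cite{AY} provide about
$n^2/11.43$. The analogous bound for feedback arc sets was proved in
\cite{HMSSY}. Corollary~\ref{amm} gives the conjectured number of
cycles in every large regular tournament.

Our approach has a parallel in the work of Conti and Salamon \cite{CS}
on the flag manifold $\SU(n)/T^{n-1}$. Its invariant spinors have a
basis indexed by the regular tournaments or, following Akin
\cite{Akin}, by the balanced subgraphs of any one of them. In this
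basis the Dirac operator is a multiple of a signed adjacency matrix of
the interchange graph. Its square is a scalar, determined by the
number of directed triangles. We work in the
exterior algebra on the vertices, where a pair of tournaments is
represented by a balanced digraph. There too, an operator that creates
and removes triangles has a scalar square, and its inverse writes any
balanced digraph as a real combination of triangles. For a regular
tournament, the total weight of this combination is exactly
$(n-1)^2/4$. This is explained in Sections~\ref{sec:dist}
and~\ref{sec:dirac}.

The remaining sections pass from real to integer coefficients.
Section~\ref{sec:cyc} uses a theorem of Nutov and Yuster \cite{NY} to
show that an extremal digraph is close to a circulant one.
Section~\ref{sec:sq} shows that the $4$-cycles of the latter can absorb
a sparse perturbation, and Section~\ref{sec:near} deals with the
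vertices and arrows that they cannot absorb. The general scheme is the
stability method of Simonovits \cite{Sim}, combined with absorbers of
the kind used for graph decompositions in \cite{BKLO}. The results are
collected in Section~\ref{sec:diam}.

\section{Balanced subgraphs and distance}\label{sec:dist}

Let $V$ be a set of $n\ge3$ vertices, regarded as an orthonormal basis
of $\R^V$, and write $\La^q=\La^q\R^V$. We view elements of $\La^q$ as
alternating functions on $V^q$. Inner products and norms are sums over
unordered $q$-tuples. Put $e=\sum_{x\in V}x$, let $\delta$ be exterior
multiplication by $e$, and let $\partial$ be its adjoint, contraction
with $e$. For $H\in\La^2$,
\[ \delta H(x,y,z)=H(x,y)+H(y,z)+H(z,x).\]

The arrow $x\to y$ is identified with $x\we y$. An integer element
$H\in\La^2$ is then a digraph, with $H(x,y)$ arrows from $x$ to $y$
whenever this number is positive. We denote its number of arrows by
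$\abs H$. The equation $\partial H=0$ says that the digraph is
\emph{balanced}: in-degree and out-degree agree at every vertex. In
this case we call $H$ a \emph{circulation}, and we call it
\emph{simple} if its entries are $0$ or $\pm1$.

All cycles are directed. The sum of the arrows of a closed walk
$x_1\to\dots\to x_m\to x_1$ is written $(x_1\cdots x_m)$. A
\emph{triangle} is a cycle
\[ (xyz)=\partial(x\we y\we z).\]
The arrows of a balanced digraph can be partitioned into cycles, and we
let $\nu$ denote the largest number of cycles in such a partition.
This is also the largest number of arrow-disjoint cycles. For a
circulation $H$, let $\beta(H)$ be the least number of triangles on
$V$, repetitions allowed, whose sum is $H$. Clearly
$\beta(H+H')\le\beta(H)+\beta(H')$.

The next two lemmas contain the distance formula of Brualdi and Li
\cite{BL}, see also \cite{Akin}. We include proofs because we shall
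need multiple arrows.

\begin{lemma}\label{beta}
Every circulation satisfies $\beta(H)=\abs H-2\nu(H)$.
\end{lemma}

\begin{proof}
A cycle $(x_1\cdots x_m)$ is the sum of the $m-2$ triangles
$(x_1x_ix_{i+1})$, so $\beta(H)\le\abs H-2\nu(H)$.

Conversely, take $\beta(H)$ triangles with sum $H$, and collect their
arrows into a digraph $G$ without cancelling opposite ones. Counting
$2$-cycles as cycles, we have $\abs G-2\nu(G)\le\beta(H)$. We pass from
$G$ to $H$ by deleting pairs of opposite arrows, so it suffices to
check that each deletion lowers $\nu$ by at most one. In a largest
partition, the two arrows either form one of the cycles or belong to
two different cycles. In the second case, what remains of those two
cycles is balanced and nonempty, and so contains a cycle.
\end{proof}

\begin{lemma}\label{dist}
If $T,T'$ are tournaments with the same scores, then $H=\frac12(T-T')$
is a simple circulation, and their distance in the interchange graph is
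$\beta(H)$.
\end{lemma}

\begin{proof}
The digraph $H$ consists of the arrows of $T$ that are reversed in
$T'$, and it is balanced since $\partial T=\partial T'$. Reversing a
triangle $\Delta$ replaces $T$ by $T-2\Delta$, so the distance is at
least $\beta(H)$.

By Lemma~\ref{beta}, it remains to reverse a cycle $(x_1\cdots x_m)$
of a tournament in $m-2$ moves, leaving all other arrows as they were.
We use induction on $m$, the case $m=3$ being trivial. If
$x_3\to x_1$, reverse $(x_1x_2x_3)$ and then $(x_1x_3\cdots x_m)$. If
$x_1\to x_3$, reverse the same two cycles in the other order.
\end{proof}

\section{The Dirac operator}\label{sec:dirac}

Up to convention, $\partial+\delta$ is Clifford multiplication by $e$.
Its square is the scalar $\abs e^2$, that is,
\begin{equation}\label{square}
 \partial\delta+\delta\partial=n.
\end{equation}
A circulation therefore satisfies
\begin{equation}\label{inverse}
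 H=\partial\Bigl(\frac1n\,\delta H\Bigr),\qquad
 \|\delta H\|_2^2=n\|H\|_2^2.
\end{equation}

\begin{example}\label{ex:reg}
Let $H$ be a regular tournament with $c$ triangles. Then
$\abs{\delta H}$ equals $3$ on the vertex sets of the triangles and $1$
on the other triples. The second equation in \eqref{inverse} reads
$\binom n3+8c=n\binom n2$, whence $c=n(n^2-1)/24$. This is the number
that determines the Dirac eigenvalues in \cite[Proposition~6.1]{CS}.
The first equation expresses $H$ as a real combination of triangles of
total weight
\[ \frac1n\biggl[\binom n3+2c\biggr]=\frac{(n-1)^2}4.\]
\end{example}

No other simple circulation has greater weight, as the following
stronger statement shows.

\begin{lemma}\label{weight}
If $H$ is a simple circulation, then
\[ \sum_{\{x,y,z\}}\max\bigl(1,\abs{\delta H(x,y,z)}\bigr)
 \le\frac{n(n-1)^2}4.\]
\end{lemma}

\begin{proof}
The value $s$ of $\delta H$ on a triple is an integer with
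$\abs s\le3$. Hence $4\max(1,\abs s)$ equals $s^2+3$ if $s$ is odd,
and $s^2+4$ if $s$ is even. A triple with $s$ even contains a
non-adjacent pair, so there are at most
$n\bigl(\binom n2-\abs H\bigr)$ such triples. By \eqref{inverse},
$\sum s^2=n\abs H$. Four times our sum is therefore at most
$n\binom n2+3\binom n3=n(n-1)^2$.
\end{proof}

The real analogue of $\beta$ is
\begin{equation}\label{dual}
 \beta^*(H)=\min\bigl\{\|c\|_1 : c\in\La^3,\ \partial c=H\bigr\}
 =\max\bigl\{\ip\psi H : \psi\in\La^2,\ \|\delta\psi\|_\infty\le1\bigr\},
\end{equation}
the second equality being linear programming duality. By
\eqref{inverse} and Lemma~\ref{weight}, $\beta^*(H)\le(n-1)^2/4$ for
every simple circulation and every $n$.

Let $\nu^*(H)$ be the largest total weight of a system of non-negative
weights on the cycles of $H$, such that the cycles through any one
arrow have total weight at most one. In the next two statements, the
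term $o(n^2)$ is uniform in the digraph.

\begin{theorem}[Nutov and Yuster \cite{NY}]\label{ny}
A digraph of order $n$ without loops or parallel arrows contains at
least $\nu^*-o(n^2)$ arrow-disjoint cycles.
\end{theorem}

\begin{corollary}\label{asym}
If $H$ is a simple circulation, then $\beta(H)\le\beta^*(H)+o(n^2)$.
\end{corollary}

\begin{proof}
The minimum in \eqref{dual} is attained at a rational $c$. If $qc$ is
integral, with $q$ a positive integer, then
\[ q\beta^*(H)\ge\beta(qH)=q\abs H-2\nu(qH)\ge q\abs H-2q\nu^*(H).\]
Now apply Theorem~\ref{ny} and Lemma~\ref{beta}.
\end{proof}

This already shows that every interchange graph has diameter at most
$n^2/4+o(n^2)$.

\section{Cyclic orders}\label{sec:cyc}

A \emph{labelling} identifies $V$ with $\Z_n$, which we picture on a
circle. The \emph{length} $\ell(x,y)$ of an arrow $x\to y$ is the
representative of $y-x$ in $\{1,\dots,n-1\}$, and
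$d(x,y)=\min(\ell(x,y),\ell(y,x))$ is the distance on the circle.
Define $\phi\in\La^2$ by
\[ \phi(x,y)=1-\frac{2\ell(x,y)}n,\]
so that $\abs{\phi(x,y)}=1-2d(x,y)/n$. Summing over pairs gives
$\|\phi\|_1=f(n)$, as defined in \eqref{f}. The sign of $\phi$ is a
simple circulation $\cC$, the \emph{circulant}. It is a regular
tournament if $n$ is odd, and omits the antipodal pairs if $n$ is even.

A cycle with $m$ arrows and total length $wn$ has \emph{winding number}
$w\ge1$, and its inner product with $\phi$ is $m-2w$. We call the cycle
\emph{positive} if $w=1$. A triangle that is not positive has $w=2$,
and we call it \emph{negative}. Thus $\delta\phi$ is the familiar
orientation cocycle of the circle, with values $\pm1$.

The \emph{excess} of a circulation $H$ is
\[ E(H)=\beta(H)-\ip\phi H.\]
It is non-negative and subadditive. It vanishes on positive cycles, and
equals $2$ on negative triangles. These facts will be used without
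further comment.

If $H$ is simple, we also define its \emph{slack}
\[ S(H)=f(n)-\ip\phi H=\sum_{\{x,y\}}\sigma(x,y),\qquad
 \sigma(x,y)=\abs{\phi(x,y)}-\phi(x,y)H(x,y).\]
A pair is \emph{defective} if $H$ and $\cC$ differ on it, and an arrow
is \emph{backward} if $\phi$ is negative on it. So $\sigma$ equals
$\abs\phi$ on non-adjacent pairs, $2\abs\phi$ on backward arrows, and
zero elsewhere. We have
\begin{equation}\label{balance}
 \beta(H)=f(n)-S(H)+E(H),
\end{equation}
and our aim is to prove that the excess is at most the slack.

Given a linear order on the vertices of a digraph $G$, call an arrow
\emph{descending} if its head precedes its tail. Let $\fb(G)$ be the
least number of descending arrows over all orders. This is the least
number of arrows whose deletion destroys all cycles.

\begin{theorem}[Chudnovsky, Seymour and Sullivan \cite{CSS}]\label{css}
If $G$ has no parallel arrows, no cycles with at most three arrows, and
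$\gamma$ non-adjacent pairs of vertices, then $\fb(G)\le\gamma$.
\end{theorem}

We shall apply this to digraphs without loops, parallel arrows or
opposite arrows, in the following form. If $G$ has $\gamma$
non-adjacent pairs, and a set $F$ of arrows meets every triangle of
$G$, then
\begin{equation}\label{fb}
 \fb(G)\le\abs F+\fb(G-F)\le\gamma+2\abs F.
\end{equation}

A labelling is \emph{optimal} for a simple circulation $H$ if it
minimizes $S(H)$. Such labellings are the cyclic versions of median
orders, and have the usual local properties, cf.\ \cite{HT}.

\begin{lemma}\label{opt}
Suppose that the labelling is optimal for $H$.
\begin{enumerate}
\item For every vertex $r$, each final segment of the list
$r+1,\dots,r+n-1$ contains at least as many in-neighbours of $r$ as
out-neighbours.
\item If $I$ is an interval of at most $n/2$ vertices, the induced
digraph $H[I]$ has exactly $\fb(H[I])$ backward arrows.
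\end{enumerate}
\end{lemma}

\begin{proof}
Cut the circle anywhere to obtain a linear order, and let $W$ be the
number of descending arrows. Since $H$ is balanced, its arrows have
total length $nW$, so $\ip\phi H=\abs H-2W$. Hence every such cut
yields an order with $\fb(H)$ descending arrows.

For the first statement, cut so that $r$ comes last, and compare with
the order obtained by moving $r$ in front of the segment. For the
second, cut so that $I$ comes first. Inside $I$, the backward arrows
are then the descending ones, and rearranging $I$ affects only the
arrows of $H[I]$.
\end{proof}

We can now locate the digraphs for which Lemma~\ref{weight} is almost
sharp.

\begin{proposition}\label{stab}
Let $\theta>0$, and let $n$ be sufficiently large. If a simple
circulation has $\beta(H)\ge f(n)$, then an optimal labelling gives
$S(H)\le\theta^2n^2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{asym}, $\beta^*(H)\ge n^2/4-o(n^2)$. Let $\psi$
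attain the maximum in \eqref{dual}, and put $\omega=\delta\psi$. By
\eqref{inverse}, $\ip\omega{\delta H}=n\beta^*(H)$. On a triple where
$\delta H=s$, we have
\[ 1-\abs\omega\le\max(1,\abs s)-\omega s.\]
Summing and applying Lemma~\ref{weight} gives
$\sum(1-\abs\omega)=o(n^3)$. There is therefore a vertex $v$ for which
the function
\[ a(x,y)=\omega(v,x,y)=\psi(x,y)+\psi(v,x)-\psi(v,y)\]
satisfies
\begin{equation}\label{almost}
 \sum_{\{x,y\}\not\ni v}\bigl(1-\abs{a(x,y)}\bigr)=o(n^2).
\end{equation}
Observe that $\delta a=\omega$, and that
$\ip aH=\ip\psi H=\beta^*(H)$ because $H$ is balanced.

Choose a tournament on $V\setminus\{v\}$ such that $a\ge0$ on all its
arrows. On any triangle of this tournament, the three values of
$\abs a$ add up to a value of $\omega$, and so to at most $1$. The
triangle thus contributes at least $2$ to \eqref{almost}. Hence a
maximal family of arrow-disjoint triangles has $o(n^2)$ members. By
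\eqref{fb}, some linear order on $V\setminus\{v\}$ has $o(n^2)$
descending arrows.

Label $v$ by $0$, and the other vertices by $1,\dots,n-1$ in this
order. Then $a_0(x,y)=\delta\phi(v,x,y)$ equals $1$ whenever $0<x<y$.
Together with \eqref{almost}, this gives $\|a-a_0\|_1=o(n^2)$. It
follows that
\[ \ip\phi H=\ip{a_0}H\ge\beta^*(H)-o(n^2),\]
so $S(H)=o(n^2)$. An optimal labelling can only reduce the slack.
\end{proof}

\section{Squares}\label{sec:sq}

Throughout this section a labelling is fixed, $\kappa>0$ is a small
constant, and $n$ is large in terms of $\kappa$. The constants implicit
in $O(\cdot)$ are absolute. Let $U\subseteq\Z_n$ have at least
$(1-\kappa)n$ elements.

Suppose for the moment that $\abs U=2k$ is even. For $x\in U$, let $x'$
be the element of $U$ that comes $k$ places after $x$ in the cyclic
order of $U$. We call $\{x,x'\}$ an \emph{axis}. The ends of two
distinct axes can be named so that $x,y,x',y'$ are in cyclic order, and
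they determine a positive cycle
\[ Q_{xy}=(x\,y\,x'y'),\]
which we call a \emph{square}. Every pair in $U$ that is not an axis
is a side of exactly one square. An arrow between points of $U$ belongs
to a square if its length is less than $(\frac12-\kappa)n$.

\begin{example}\label{ex:circ}
If $n$ is even and $U=\Z_n$, the circulant is the sum of all the
squares. If $n=2k+1$ and $U=\Z_n\setminus\{0\}$, it is the sum of the
squares and the positive triangles $(0\,j\,j')$ with $1\le j\le k$. In
both cases $E(\cC)=0$, so that $\beta(\cC)=f(n)$ for all $n$.

For instance, the circulant of order $7$ is at distance $9$ from its
reverse. The other two regular tournaments of that order are unions of
seven triangles \cite[Section~3]{CS}, so each is at distance $7$ from
its reverse.
\end{example}

Two points $x,y\in U$ are \emph{far apart} if $d(x,y)\ge n/240$ and
$y\ne x'$. A triangle on $U$ is \emph{wide} if its vertices are
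pairwise far apart. The point of squares is that nine of them can
cancel the excess of a wide negative triangle.

\begin{lemma}\label{gadget}
Let $(xyz)$ be a wide positive triangle. Let $p,q,r\in U$ lie within
$n/2000$ of the midpoints of the circular arcs from $x$ to $y$, from
$y$ to $z$, and from $z$ to $x$, respectively. Suppose that the six
points lie on distinct axes. Then
\[ Q=Q_{xp}+Q_{py}+Q_{yq}+Q_{qz}+Q_{zr}+Q_{rx}+Q_{pq}+Q_{qr}+Q_{rp}\]
is a sum of nine distinct squares, and $E\bigl(Q-(xyz)\bigr)=0$.
\end{lemma}

\begin{proof}
Each of the nine arrows $x\to p,\dots,r\to p$ has length at most
$\frac n2-\frac n{480}+\frac n{1000}$. For small $\kappa$, it therefore
belongs to a square, as the notation indicates. The 36 arrows of $Q$
can be regrouped as
\begin{align*}
 Q={}&(x\,p\,y\,q\,z\,r)+(x'p'y'q'z'r')+(p\,r'q\,p'r\,q')\\
 &+(q\,y'p)+(r\,z'q)+(p\,x'r)+(q'y\,p')+(r'z\,q')+(p'x\,r').
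\end{align*}
The winding numbers of these nine cycles add up to nine, so each cycle
is positive. Finally,
\[ (x\,p\,y\,q\,z\,r)-(xyz)=(xpy)+(yqz)+(zrx)\]
is a sum of positive triangles.
\end{proof}

We shall twice need to make $O(\kappa n^2)$ successive choices of a
vertex, each from at least $n/2000$ candidates. We always take a
candidate that has been chosen least often so far. No vertex is then
chosen more than $O(\kappa n)$ times.

\begin{lemma}\label{tri}
Let $G$ be a circulation on $U$ with $O(\kappa n)$ arrows at each
vertex, and with $b'$ arrows of length at least $79n/80$. Then $G$ is a
sum of triangles on $U$ such that each vertex lies in $O(\kappa n)$ of
them, and all but at most $b'$ of them are positive or wide.
\end{lemma}

\begin{proof}
For each arrow $x\to y$ of $G$, choose $a\in U$ far from both $x$ and
$y$. If the arrow has length less than $79n/80$, take $a$ in the middle
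third of the circular arc from $y$ to $x$, so that $(xya)$ is positive.
Subtracting $(xya)$ replaces the arrow by $x\to a\to y$. In this way, a
partition of $G$ into cycles becomes a family of closed walks. Each
walk has an even number of terms, at least six, and consecutive terms
are far apart.

Take five consecutive terms $y_{-2},\dots,y_2$ of such a walk, and
choose $c\in U$ far from all five. Subtracting the four wide triangles
$(y_iy_{i+1}c)$ replaces these terms by $y_{-2},c,y_2$. Repeat the
operation, always with the newest term $c$ in the middle, until the
walk has four terms. It is then the sum of four wide triangles with a
common new vertex.

Each term of a walk, old or new, is used in at most seven triangles in
all. There are at most $2\abs G=O(\kappa n^2)$ choices of a new vertex,
each from at least $n/300$ candidates. Making them as agreed gives the
bound at each vertex.
\end{proof}

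We now drop the assumption that $\abs U$ is even. A pair or an arrow is
\emph{short} if its ends are at distance at most $n/40$. Let $b(J)$
denote the number of short backward arrows in a circulation $J$,
counted with multiplicity. These are its arrows of length at least
$39n/40$.

\begin{proposition}\label{absorb}
There is a constant $\kappa>0$ with the following property for all
large $n$. If $\abs U\ge(1-\kappa)n$, and $J$ is a circulation on $U$
such that
\begin{equation}\label{close}
 \sum_{y\in U}\abs{J(x,y)-\cC(x,y)}\le\kappa n\qquad(x\in U),
\end{equation}
then $E(J)\le2b(J)$.
\end{proposition}

\begin{proof}
Suppose first that $\abs U$ is even. We prove, for every sufficiently
small $\kappa$, the stronger bound
\begin{equation}\label{even}
 E(J)\le2b'(J),
\end{equation}
in which $b'(J)$ counts the arrows of length at least $79n/80$.

Call a square \emph{present} if $J$ agrees with it on all four sides.
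The sum of all squares differs from $\cC$ on $O(\kappa n)$ pairs at
each vertex of $U$. By \eqref{close}, each axis therefore lies in only
$O(\kappa n)$ squares that are not present. Removing the present
squares from $J$ leaves a circulation $G$ to which Lemma~\ref{tri}
applies, with $b'\le b'(J)$.

Consider in turn the $O(\kappa n^2)$ wide negative triangles provided
by that lemma. We assign to each one a set of nine squares as in
Lemma~\ref{gadget}, all of them present and not assigned before. The
points $p,q,r$ are chosen one at a time, by the rule above. To see that
this is possible, suppose that every earlier choice had at least
$n/2000$ candidates. Then every axis has occurred in $O(\kappa n)$
assignments, so it lies in $O(\kappa n)$ squares that are absent or
already assigned. The next point must lie in a given interval with at
least $n/1000-1$ vertices, belong to $U$, avoid at most five axes, and
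form available squares with at most four of them. These conditions
exclude $O(\kappa n)$ vertices, and leave at least $n/2000$ candidates
if $\kappa$ is small.

We have now written $J$ as a sum of squares, positive triangles,
circulations of the form $Q-(xyz)$ in Lemma~\ref{gadget}, and at most
$b'(J)$ further triangles. Only the last have nonzero excess, and
\eqref{even} follows.

Now suppose that $\abs U$ is odd, and choose $z\in U$. Call an arrow of
$J$ at $z$ \emph{ordinary} if $J$ and $\cC$ agree on its pair of ends.
At most $2\kappa n$ arrows at $z$ are not ordinary. For all but
$2\kappa n$ of the integers $0<j<n/2$, there are an ordinary incoming
arrow and an ordinary outgoing arrow of length $j$. We can therefore
match the incoming arrows at $z$ with the outgoing ones as follows.
\begin{enumerate}
\item Each short backward arrow is matched with an ordinary arrow whose
length lies between $n/10$ and $n/5$.
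\item Each other arrow that is not ordinary is matched with an ordinary
arrow of length at most $n/80$.
\item The remaining arrows, which are ordinary, are matched so that
each pair includes an arrow of length at most $2n/5$.
\end{enumerate}
The last step is possible because, in each direction, at most $n/10+1$
of the remaining arrows are longer than $2n/5$ and at least $n/3$ are
not.

For each matched pair $u\to z\to w$, subtract $(uzw)$, which replaces
the pair by $u\to w$. In all three cases the new arrow has length less
than $79n/80$, and the triangle is negative only in the first. Let
$b_z$ be the number of short backward arrows at $z$. The resulting
circulation $J'$ on $U\setminus\{z\}$ has
\[ E(J)\le E(J')+2b_z,\qquad b'(J')\le b(J)-b_z.\]
It satisfies the hypotheses with $3\kappa$ in place of $\kappa$, since
at most $\kappa n+1$ arrows join $z$ to any one vertex. Applying
\eqref{even} to $J'$ completes the proof.
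\end{proof}

\section{Nearly circulant digraphs}\label{sec:near}

Two difficulties prevent us from applying Proposition~\ref{absorb}
directly. A digraph of small slack may have a few vertices at which
\eqref{close} fails. Moreover, the slack of a short backward arrow is a
little less than the $2$ that the proposition charges for it. We shall
eliminate the exceptional vertices, and recover the difference from
small triangles.

Fix $\kappa$ as in Proposition~\ref{absorb}, and set
\[ \eta=\min\Bigl(\frac{\kappa^2}{49},\frac1{12800}\Bigr),\qquad
 \theta=\frac\eta{480}.\]
In this section $n$ is large, and $H$ is a simple circulation with an
optimal labelling for which $S(H)\le\theta^2n^2$.

Put $\sigma(x)=\sum_{y\ne x}\sigma(x,y)$. A short defective pair has
$\sigma\ge1/2$, and a short backward arrow has $\sigma\ge1$. So a
vertex $x$ lies in at most $2\sigma(x)$ of the former and $\sigma(x)$
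of the latter. The exceptional vertices are those in
\[ R=\{x:\sigma(x)>\eta n\}.\]
Since $\sum\sigma(x)=2S(H)$, we have $\abs R\le\theta n$. A vertex
$x\notin R$ lies in at most $3\sqrt\eta\,n$ defective pairs in all.
Indeed, at most $\sqrt\eta\,n$ of them have $\abs\phi\ge\sqrt\eta$, and
there are at most $\sqrt\eta\,n+1$ pairs at $x$ with
$\abs\phi<\sqrt\eta$.

Choose a family $\cT$ of arrow-disjoint triangles of $H$, maximal
subject to the following conditions: the triangles avoid $R$, all their
arrows are short, and no vertex lies in more than $\lceil\eta n\rceil$
of them. Let $t=\abs\cT$, and let $X$ be the set of vertices lying in
exactly $\lceil\eta n\rceil$ of the triangles. A member of $\cT$ has
one backward arrow if it is positive, and two if it is negative. Hence
$t\le S(H)$, and
\begin{equation}\label{X}
 \abs X\le\frac{3t}{\eta n}\le\theta n.
\end{equation}
Finally, let $b$ be the number of short backward arrows of $H$ with
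both ends outside $R$.

\begin{lemma}\label{excess}
$E(H)\le2b-2t+\frac14\eta n\abs R$.
\end{lemma}

\begin{proof}
For a circulation $J$, let $P(J)$ be $E(J)$ minus twice the number of
short backward arrows of $J$ with both ends outside $R$. We modify $H$
in three stages, and keep track of $P$.

In the first stage we subtract the triangles of $\cT$. A member of
$\cT$ with $j$ backward arrows has excess $2(j-1)$. The resulting
circulation $H_1$ therefore satisfies
\begin{equation}\label{P1}
 P(H)\le P(H_1)-2t.
\end{equation}

The second stage removes most of the arrows at $R$. Let $R'$ consist of
the vertices that have $\sigma(x)>\theta n$ or lie in more than
$\theta n$ members of $\cT$. Then $R\subseteq R'$ and
$\abs{R'}\le5\theta n$. Treat the vertices $r\in R$ one after another.
When $r$ is reached, its arrows are still those of $H$. List the other
vertices as $r+1,\dots,r+n-1$, and run through the out-neighbours $w$
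of $r$ from last to first. If $w\notin R'$, look for an in-neighbour
$u$ of $r$ such that
\begin{enumerate}
\item $u$ comes after $w$ in the list, and has not yet been used for
$r$;
\item $u\notin R'$;
\item if $u\to w$ is a short backward arrow, then the current
circulation contains $w\to u$.
\end{enumerate}
If there is such a vertex $u$, subtract $(urw)$. If there is none, or
if $w\in R'$, skip $w$. The triangle $(urw)$ is positive by the first
condition, and subtracting it creates no short backward arrow by the
third. So $P$ does not decrease.

We claim that at most $15\theta n$ out-neighbours of $r$ are skipped.
Suppose that $s$ have been skipped when we reach $w\notin R'$. By
Lemma~\ref{opt}, at least $s+1$ in-neighbours satisfy the first
condition. At most $5\theta n$ violate the second. If $u$ violates the
third, then the short pair $\{u,w\}$ was defective in $H$, or was
changed in the first stage, or was changed while an earlier vertex of
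$R$ was treated. These cases account for at most $2\theta n$,
$2\theta n$ and $\abs R\le\theta n$ vertices respectively. So $w$ can
be skipped only if $s+1\le10\theta n$. Since $\abs{R'}\le5\theta n$,
the claim follows.

At most $30\theta n\abs R$ arrows now meet $R$. In the third stage, as
long as there is such an arrow, choose $u\to r\to w$ with $r\in R$ and
subtract $(urw)$. Each move lowers the number of arrows meeting $R$,
and decreases $P$ by at most $4$. We end with a circulation $J$ on
$U=V\setminus R$ such that
\begin{equation}\label{P2}
 P(H_1)\le P(J)+120\,\theta n\abs R=P(J)+\tfrac14\eta n\abs R.
\end{equation}

Let $x\in U$. No move in the last two stages increases the number of
arrows between $x$ and $R$, and a move that changes a pair $\{x,y\}$ in
$U$ lowers that number. There are thus at most $\abs R$ such changes.
The sum in \eqref{close} is consequently at most
\[ 6\sqrt\eta\,n+2\lceil\eta n\rceil+\abs R\le7\sqrt\eta\,n\le\kappa n.\]
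Proposition~\ref{absorb} gives $P(J)\le0$, and the statement follows
from \eqref{P1} and \eqref{P2}.
\end{proof}

Let $L$ be the sum of the distances $d(x,y)$ over the arrows counted by
$b$. These arrows contribute $2b-4L/n$ to the slack. Let $\gamma$ be
the number of short non-adjacent pairs of $H$ with both ends outside
$R$.

\begin{lemma}\label{short}
$4L/n\le t+\frac14\gamma+\frac18\eta n\abs R$.
\end{lemma}

\begin{proof}
Of the $b$ arrows, at most $2t$ belong to members of $\cT$, and at most
$\eta n\abs X\le3t$ meet $X$. Together, these contribute at most
$4\cdot5t/40=t/2$ to $4L/n$.

Let $y\to x$ be one of the others. We claim that $d(x,y)\le10\eta n$.
If not, there are at least $10\eta n-1$ vertices $z$ inside the short
arc from $x$ to $y$. At most $2\theta n$ of them lie in $R\cup X$. For
at most $4\eta n$ of them, one of the pairs $\{x,z\}$, $\{z,y\}$ is
defective. For at most $4\eta n$ of them, one of these pairs is used by
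$\cT$. Some $z$ therefore remains, and $(xzy)$ can be added to $\cT$,
contrary to maximality.

Put $h=\lfloor10\eta n\rfloor$, and let $b_0$ be the number of backward
arrows of $H$ whose ends are at distance at most $h$. Consider an
interval $I$ of $2h$ vertices; all its pairs are short. Let $\gamma_I$
be the number of non-adjacent pairs in $I\setminus R$, and let $t_I$ be
the number of arrows in $I$ that belong to members of $\cT$. By
maximality, those arrows meet every triangle of $H$ on
$I\setminus(R\cup X)$. By Lemma~\ref{opt} and \eqref{fb}, the number of
backward arrows in $I$ is
\[ \fb(H[I])\le2h\abs{I\cap(R\cup X)}+\gamma_I+2t_I.\]
Sum this over the $n$ intervals $I$. An arrow counted by $b_0$ lies in
at least $h$ of them, while any vertex or pair lies in at most $2h$.
Using \eqref{X}, we obtain
\[ b_0\le4h\bigl(\abs R+\abs X\bigr)+2\gamma+12t
 \le40\eta n\abs R+2\gamma+132t.\]
Finally $4L/n\le t/2+40\eta b_0$, and the statement follows because
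$\eta\le1/12800$.
\end{proof}

\begin{proposition}\label{near}
We have $E(H)\le S(H)$, with equality only if $H=\cC$.
\end{proposition}

\begin{proof}
The pairs meeting $R$ contribute at least $\frac12\eta n\abs R$ to the
slack. Hence
\[ S(H)\ge2b-\frac{4L}n+\frac\gamma2+\frac12\eta n\abs R.\]
Lemmas~\ref{excess} and~\ref{short} now give
\[ S(H)-E(H)\ge t+\frac\gamma4+\frac18\eta n\abs R\ge0.\]
If $S(H)=E(H)$, then $t=\gamma=\abs R=0$. Lemma~\ref{short} forces
$b=0$, and Lemma~\ref{excess} forces $E(H)=0$. So $S(H)=0$, which means
that $H-\cC$ is supported on antipodal pairs. A circulation supported
on a matching is zero.
\end{proof}

\section{The diameter}\label{sec:diam}

We first state the result for balanced digraphs.

\begin{theorem}\label{circ}
There is an integer $n_0$ such that every simple circulation $H$ of
order $n\ge n_0$ satisfies
\[ \beta(H)=\abs H-2\nu(H)\le\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor.\]
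Equality holds if and only if $H$ is isomorphic to the circulant.
\end{theorem}

\begin{proof}
Suppose that $\beta(H)\ge f(n)$, and choose an optimal labelling. By
Proposition~\ref{stab}, the hypotheses of Section~\ref{sec:near} hold
if $n$ is large. By \eqref{balance}, $E(H)\ge S(H)$, so
Proposition~\ref{near} shows that $H=\cC$. Conversely,
$\beta(\cC)=f(n)$ by Example~\ref{ex:circ}.
\end{proof}

A score vector is \emph{regular} if its entries are all equal, and
\emph{nearly regular} if $n$ is even and every entry is $n/2-1$ or
$n/2$.

\begin{theorem}\label{main}
For $n\ge n_0$, the interchange graph of any score vector of order $n$
has diameter at most $\lfloor(n-1)^2/4\rfloor$. Equality holds if and
only if the score vector is regular or nearly regular. Two tournaments
are at this distance precisely when, for some labelling, one contains
the circulant and the other is obtained from it by reversing the
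circulant.
\end{theorem}

\begin{proof}
The bound and the last statement follow from Lemma~\ref{dist} and
Theorem~\ref{circ}. A tournament containing $\cC$ is regular if $n$ is
odd. If $n$ is even, it consists of $\cC$ together with an orientation
of the antipodal pairs, and is nearly regular. A nearly regular score
vector has $n/2$ entries of each kind, so every one arises in this way
from a suitable labelling.
\end{proof}

Applied to regular digraphs, Theorem~\ref{circ} gives the two densest
cases without opposite arrows of the conjecture in \cite{AMM}.

\begin{corollary}\label{amm}
Let $H$ be a digraph of order $2k+1$ or $2k+2$, without loops, parallel
arrows or opposite arrows, in which every in-degree and out-degree
equals $k$. If $2k+1\ge n_0$, then $H$ contains $\binom{k+1}2$
arrow-disjoint cycles, and it contains more unless it is isomorphic to
the circulant. In particular, this holds for all large regular
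tournaments.
\end{corollary}

\begin{proof}
In both cases, $\abs H-f(n)=k(k+1)$.
\end{proof}

\begin{remark}
Theorem~\ref{main} can be read in the setting of \cite{CS}. For $n$
odd, the Dirac operator on invariant spinors is a multiple of a sum of
Clifford monomials $\alpha_{ij}\cdot\alpha_{jl}\cdot\alpha_{li}$. Each
monomial either annihilates the pure spinor of a regular tournament or,
up to a nonzero factor, reverses one of its triangles. For odd
$n\ge n_0$, the whole space is therefore spanned by the images of any
one of these pure spinors under products of at most $(n-1)^2/4$
monomials. Fewer factors suffice unless its tournament is a circulant.
\end{remark}

\begin{remark}
We have no useful estimate for $n_0$, because Theorem~\ref{ny} depends
on the regularity lemma. The inequality $\beta^*(H)\le(n-1)^2/4$ of
Section~\ref{sec:dirac} holds in every order. So any counterexample to
the conjecture of Brualdi and Li of order less than $n_0$ must have
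$\beta(H)>\beta^*(H)$.
\end{remark}

\end{document}
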